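\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=28pt,itemsep=2pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathsf G}
\newcommand{\tB}{\widetilde B}
\newcommand{\td}{\widetilde\delta}
\newcommand{\hy}{\widehat y}
\newcommand{\ein}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
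\newcommand{\spl}{\mathrm{sp}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mid}{Mid}

\title{Monodromy cluster bases from minimal Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fei proved that, under the seed reachability condition, the monodromy
characters of a Jacobi-finite nondegenerate ramified quiver with potential
form a basis of the middle cluster algebra for all geometric coefficients,
and that this basis contains the cluster monomials. We give a short proof.
The cokernel of a general presentation has the smallest Newton polytope
among modules with a presentation of the same weight. Used on both sides
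of a mutation, this observation yields the mutation rule for generic Newton
polytopes, and the rule determines the leading term of each character at
every seed. The proof needs no decorated representations, no $E$-invariant,
no mutation formula for monodromy $F$-polynomials, and no theorem that
mutation preserves generality.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A basis of an upper cluster algebra can be recognized from the leading terms
of its members at the various seeds. For the monodromy characters of
\cite{Fei}, these terms are found by carrying a universal representation
along the mutation tree. Two things must then be checked on each edge: that
the representation remains general, and that its whole $F$-polynomial
transforms correctly.

We show that both checks can be omitted. The character is constructed once,
at the initial seed, and only its Newton polytope is followed through
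mutation. Theorem~A is the basis theorem of \cite{Fei}. Theorem~B describes
the characters at an arbitrary seed and is the main step in its proof.

\subsection{Background}
Derksen, Weyman and Zelevinsky developed mutation for quivers with
potentials (QPs), their decorated representations and their $F$-polynomials
\cite{DWZ1,DWZ2}. Derksen--Fei studied general presentations \cite{DF}.
In the skew-symmetric case, Plamondon proved that generic cluster characters
are invariant under mutation \cite{Pla}; see also \cite{GLFS}. Qin deduced
from this that they form a basis when the seed is injective-reachable and
of full rank \cite{Qin}.

Fei extended the construction to skew-symmetrizable matrices by placing
ramified extensions of $\C((t))$ at the vertices and replacing Euler
characteristics by traces of monodromy \cite{Fei}. His proof extends the
theory of decorated representations to that setting, and descends the
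generality theorems of \cite{Pla,GLFS} to the vertex fields.

\subsection{Ramified QPs and their characters}
We recall the definitions of \cite{Fei}. Vectors are rows, paths are composed
from left to right, modules are right modules, and $[a]_+=\max(a,0)$.

Fix positive integers $d_1,\dots,d_n$ and put $K=\C((t))$,
$K_i=K(t^{1/d_i})$ and $R=\prod_iK_i$. A \emph{ramified QP} $(A,S)$ consists
of a finite-dimensional $K$-central $R$-bimodule $A=\bigoplus A_{ij}$ with
$A_{ii}=0$, and a potential $S$ in its completed tensor algebra. It is
\emph{Jacobi-finite} if its completed Jacobian algebra $P$ has finite
dimension. It is \emph{two-acyclic} if $A_{ij}=0$ or $A_{ji}=0$ for all
$i,j$, and its exchange matrix $B$ is then given by
\[ b_{ij}=(\dim_KA_{ij}-\dim_KA_{ji})/d_j . \]
Over $\overline K$ the vertex $i$ splits into a set $I_i$ of $d_i$
\emph{sheets}, and $(A,S)$ becomes an ordinary QP with Jacobian algebra
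$P\otimes_K\overline K$. The \emph{premutation} of $(A,S)$ at $k$ is a ramified
QP which, after splitting, is the ordinary premutation at all sheets of $I_k$.
The \emph{mutation} is obtained from it by splitting off a trivial summand;
this changes neither the Jacobian algebra nor the signed arrow counts.
The QP is \emph{nondegenerate} if it and all its iterated mutations are
two-acyclic.

Let $L=\Omega((t))$, where $\Omega\supseteq\C$ is algebraically closed, and put
$L_i=L\otimes_KK_i$. The absolute Galois group of $L$ is topologically
generated by $\sigma\colon t^{1/N}\mapsto e^{2\pi\sqrt{-1}/N}t^{1/N}$, which
permutes each $I_i$ cyclically. For a variety $X$ over $L$, let
$\chi_\sigma(X)$ be the alternating trace of $\sigma$ on
$H^*_c(X_{\overline L},\Q_\ell)$. This is an integer
\cite[Corollary 6.5]{Nic}. The \emph{monodromy $F$-polynomial} of a finite
$P\otimes_KL$-module $M$ is
\[ F_M(y)=\sum_{\mathbf v}\chi_\sigma(\Gr^{\mathbf v}(M))\,y^{\mathbf v}, \]
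where $\Gr^{\mathbf v}(M)$ is the projective $L$-variety of submodules whose
quotient has rank $v_i$ over $L_i$. Its geometric points are the submodules of
$\overline M=M\otimes_L\overline L$ having codimension $v_i$ at every sheet
of $I_i$.

Put $P_i=e_iP$ and $P(\mathbf a)=\bigoplus_iP_i^{a_i}$. A presentation
$P(\mathbf a_-)\to P(\mathbf a_+)$ has \emph{weight} $\mathbf a_+-\mathbf a_-$,
and
\[ \PHom(\delta)=\Hom_P\bigl(P([-\delta]_+),P([\delta]_+)\bigr). \]
We call an element of $\PHom(\delta)\otimes_KL$ a \emph{generic valued
presentation} if its coordinates in a $K$-basis of $\PHom(\delta)$ are
algebraically independent over $K$. In \cite{Fei}, a full initial order
selects a lattice in $\PHom(\delta)$, with basis $(\varphi_j)$, and the
presentation used is $\sum_jz_j\varphi_j$ over
$\overline{\C(z_1,z_2,\dots)}((t))$. It is generic in our sense, as one sees by
expanding a polynomial relation among the $z_j$ in powers of $t$.

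Choose a generic valued presentation of each weight $\delta\in\Z^n$, and let
$F_\delta$ be the monodromy $F$-polynomial of its cokernel. Let
$\tB=(B\mid C)$ be an integer $n\times m$ matrix with rows $\widetilde b_i$
and entries $b_{ij}$. For $\td=(\delta,\delta_{\mathrm{fr}})\in\Z^m$ put
\[ \G_{\td}=x^{-\td}F_\delta(\hy_1,\dots,\hy_n),\qquad
   \hy_i=x^{-\widetilde b_i}. \]

\subsection{The basis theorem}
The exchange relations are
$x_kx_k'=x^{[\widetilde b_k]_+}+x^{[-\widetilde b_k]_+}$, so the matrix in the
conventions of \cite{FZ,Qin} is $-\tB^{\mathsf T}$. Principal coefficients
correspond to $(B\mid-I)$. The cluster algebra $\mathcal A(\tB)$ and the upper
cluster algebra $\mathcal U(\tB)$ are taken over
$R_{\mathrm f}=\Z[x_{n+1}^{\pm1},\dots,x_m^{\pm1}]$. The middle cluster algebra
$\Mid(\tB)$ is the span of the specialized theta functions; see
Section~\ref{ss:basis}. The \emph{seed reachability condition} asks that some
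cluster with principal coefficients have $g$-vectors
$-\mathbf e_1,\dots,-\mathbf e_n$, in some order.

\begin{thmA}
Let $(A,S)$ be a Jacobi-finite nondegenerate ramified QP whose matrix $B$
satisfies the seed reachability condition. For every extension $\tB$ and every
choice of generic valued presentations, the following hold.
\begin{enumerate}
\item The $\G_{\td}$, $\td\in\Z^m$, form a $\Z$-basis of $\Mid(\tB)$ containing
all cluster monomials. The $\G_{(\delta,0)}$ form an $R_{\mathrm f}$-basis.
\item $\mathcal A(\tB)\subseteq\Mid(\tB)\subseteq\mathcal U(\tB)$.
\item If $\rank\tB=n$ or $\mathcal A(\tB)=\mathcal U(\tB)$, then
$\Mid(\tB)=\mathcal U(\tB)$, so the characters form a basis of
$\mathcal U(\tB)$.
\end{enumerate}
\end{thmA}

For the presentations selected by a full initial order, this is
\cite[Theorem D]{Fei}. The modulation is also assumed there to be good;
we need only the nondegeneracy of $S$.

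Two piecewise-linear rules will be used, one for weights $\delta$ and one for
linear forms $\theta$ on dimension vectors. Mutation at $k$ sends them to
\begin{equation}\label{eq:rules}
\begin{aligned}
\delta'_k&=-\delta_k,&
\delta'_j&=\delta_j+[b_{kj}]_+[\delta_k]_+-[-b_{kj}]_+[-\delta_k]_+
 &&(j\ne k),\\
\theta'_k&=-\theta_k,&
\theta'_i&=\theta_i+[b_{ik}]_+[\theta_k]_+-[-b_{ik}]_+[-\theta_k]_+
 &&(i\ne k).
\end{aligned}
\end{equation}
Each rule is inverted by the same rule for the mutated matrix. Applying the
first to all $m$ coordinates along a mutation sequence gives a weight $\td_s$
at each seed $s$.

\begin{thmB}
Let $(A,S)$ be Jacobi-finite and nondegenerate, and let $\rank\tB=n$.
At every seed $s$,
\[ \G_{\td}=x_s^{-\td_s}F_s(\hy_s), \]
where $F_s\in\Z[y_1,\dots,y_n]$ has constant term one.
\end{thmB}

\subsection{Minimal Newton polytopes}
From a general presentation on one side of a mutation we write down, by an
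explicit block matrix, a presentation on the other side. We do not ask whether
it is general. Its Newton polytope contains the generic one in any case, and
this gives one inequality in the desired mutation rule. Starting from the
other side gives the opposite inequality (Theorem~\ref{thm:rule}). The whole
argument takes place over an algebraically closed field, so no mutated module
has to be descended. Monodromy enters only at the initial seed, where we
check a leading coefficient and a divisibility condition.

In \cite{Fei}, the rule for generic Newton polytopes is a corollary of
character mutation and generality \cite[Theorem C]{Fei}. Our contribution is to
prove the rule directly and to show that it can replace those two results.
We neither use nor reprove Theorems A, B, C and E of that paper.

Several ingredients have earlier sources, although we prove what we need.
Tropical $F$-polynomials of modules come from \cite{FeiT}, and mutation of
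presentations from \cite{DF}. The intervals of subspaces in
Proposition~\ref{prop:interval} go back to \cite[Lemma 5.2]{DWZ2} and are
also used in \cite{Fei}. Lemma~\ref{lem:leading} and the trace calculation in
Lemma~\ref{lem:divisible} follow \cite{Fei}; for the former see also
\cite{FeiC}. A different minimality of Newton polytopes, among the elements of
an upper Laurent phenomenon algebra, is studied in \cite{FeiLP} and is not
used here.

The passage from Theorem~B to Theorem~A rests on the same three general results
as in \cite{Fei}: Qin's criterion, the theta basis of \cite{GHKK}, and, only
when $\rank\tB<n$, the specialization theorem of the preprint \cite{CMMM}.
They are stated in Section~\ref{ss:basis}.

\subsection{Organization}
Section~\ref{sec:ordinary} proves the mutation rule for ordinary QPs.
Section~\ref{sec:monodromy} sums it over the sheets and establishes the two
properties of monodromy $F$-polynomials. Section~\ref{sec:bases} proves
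Theorems B and A.

\section{Presentations over ordinary Jacobian algebras}\label{sec:ordinary}
In this section $\kk$ is an algebraically closed field and $(Q,W)$ is a
Jacobi-finite QP over $\kk$, with Jacobian algebra $\Lambda$ and projectives
$P_i=e_i\Lambda$. The quiver has no loops, but $W$ need not be reduced. We write
$c_{ij}$ for the number of arrows $i\to j$ minus the number of arrows $j\to i$.
We first record the minimality of general cokernels, then construct pairs of
modules on the two sides of a premutation, and finally compare their quotients.

\subsection{General cokernels}
The \emph{tropical $F$-polynomial} of a finite-dimensional module $M$ is
\[ f_M(\theta)=\max_{Z\subseteq M}\ \theta\cdot\dv(M/Z),
   \qquad\theta\in\R^{Q_0}, \]
where $Z$ runs over submodules. It is the support function of the
\emph{Newton polytope} of $M$, the convex hull of the vectors $\dv(M/Z)$.

For projectives $U_\pm$, let $X_{\mathbf v}\subseteq\Hom(U_-,U_+)$ be the set of
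maps whose cokernel has a quotient of dimension vector $\mathbf v$. It is the
projection of the closed set
\[ \{(\varphi,Z):\im\varphi\subseteq Z\}
   \subseteq\Hom(U_-,U_+)\times\Gr^{\mathbf v}(U_+) \]
along a projective variety, so it is closed. Only finitely many
$X_{\mathbf v}$ are nonempty. Call $\varphi\in\PHom(\delta)$ \emph{general} if
it lies in no $X_{\mathbf v}\ne\PHom(\delta)$. General presentations exist, and
their cokernels share one tropical $F$-polynomial $f_\delta$.

\begin{lemma}\label{lem:minimal}
If $M$ has a presentation of weight $\delta$, then $f_\delta\le f_M$.
\end{lemma}
\begin{proof}
The presentation lies in
$H=\Hom(P([-\delta]_+)\oplus U,\,P([\delta]_+)\oplus U)$ for some projective
$U$. On a dense open subset of $H$ the component $U\to U$ is invertible, and
eliminating it gives an element of $\PHom(\delta)$ with the same cokernel.
So if $\mathbf v$ occurs for every element of $\PHom(\delta)$, the closed subset
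$X_{\mathbf v}$ of $H$ is all of $H$.
\end{proof}

\subsection{Matched pairs}
Let $k$ be a vertex on no oriented two-cycle. The letter $a$ will range over
arrows $i\to k$, and $b$ over arrows $k\to j$. The premutation $(Q',W')$
replaces these by reversed arrows $a^*,b^*$ and composite arrows $[ab]$, with
\[ W'=[W]+\sum_{a,b}[ab]\,b^*a^*. \]
Here $[W]$ is $W$ with each passage $ab$ replaced by $[ab]$. Let $\Lambda'$ be
its Jacobian algebra, and put $\bar e=1-e_k$. We use one result on premutation
\cite[Propositions 6.1 and 6.4]{DWZ1}: the algebra $\Lambda'$ is
finite-dimensional, and $ab\mapsto[ab]$ induces an isomorphism
$\bar e\Lambda\bar e\simeq\bar e\Lambda'\bar e$. Call this common algebra
$\Gamma$, and let $\partial_{ab}W\in\Gamma$ be the class of
$\partial_{[ab]}[W]$. The formula for $W'$ gives
\begin{equation}\label{eq:symmetric}
 \partial_{ab}W=-b^*a^*,\qquad \partial_{b^*a^*}W'=ab
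 \qquad\text{in }\Gamma .
\end{equation}
The next lemma is standard; compare \cite[Proposition 3.3]{BIRS}. It applies
equally to $(Q',W')$.

\begin{lemma}\label{lem:exact}
Elements $u_a\in\Lambda e_i$ satisfy $\sum_au_aa=0$ if and only if
$u_a=\sum_bw_b\,\partial_{ab}W$ for some $w_b\in\Lambda$.
Elements $u_b\in e_j\Lambda$ satisfy $\sum_bbu_b=0$ if and only if
$u_b=\sum_a(\partial_{ab}W)w_a$ for some $w_a\in\Lambda$.
\end{lemma}
\begin{proof}
Sufficiency follows from $\partial_bW=\sum_a(\partial_{ab}W)a$. Conversely, let
$\m$ be the arrow ideal and $J$ the Jacobian ideal, and choose $N$ with
$\m^N\subseteq J$. Lift the $u_a$ to the completed path algebra. Modulo
$\m^{N+1}$, the element $\sum u_aa\in J$ is a linear combination of products
$w(\partial_cW)w'$, with $c$ an arrow and $w,w'$ paths. Extract the coefficient
of the last arrow $a$. The part in $\m^{N+1}$ and the terms with $w'$ of
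positive length contribute elements of $J$. In the remaining terms $c$ is some
$b$, and the contribution is $w\,\partial_{ab}W$. The second assertion is the
first for the opposite QP.
\end{proof}

For a $\Gamma$-module $X$ put $X_\ein=\bigoplus_{a:i\to k}X_i$ and
$X_\out=\bigoplus_{b:k\to j}X_j$. The matrices $(\partial_{ab}W)$ and $(ab)$
define maps $\gamma\colon X_\out\to X_\ein$ and
$\gamma'\colon X_\ein\to X_\out$. For a $\Lambda$-module $M$ and a
$\Lambda'$-module $M'$, the arrows at $k$ give
\[ M_\ein\xrightarrow{\alpha}M_k\xrightarrow{\beta}M_\out,\qquad
   M'_\out\xrightarrow{\alpha'}M'_k\xrightarrow{\beta'}M'_\ein, \]
with $\beta\alpha=\gamma'$ and $\beta'\alpha'=-\gamma$. By
Lemma~\ref{lem:exact},
\begin{equation}\label{eq:projective}
 \ker\alpha=\im\gamma\quad\text{and}\quad\ker\alpha'=\im\gamma'
 \qquad\text{on projective modules.}
\end{equation}
Define $\delta'$ and $\theta'$ by \eqref{eq:rules}, using the matrix $(c_{ij})$.

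\begin{definition}
A \emph{matched pair of weight $\delta$} consists of a $\Lambda$-module $M$ and
a $\Lambda'$-module $M'$, having presentations of weights $\delta$ and
$\delta'$, and an identification of $\Gamma$-modules $M\bar e=M'\bar e$ such that
\begin{equation}\label{eq:matched}
\begin{aligned}
 \dim\coker\alpha&=[\delta_k]_+,&\qquad \ker\alpha&=\im\beta',\\
 \dim\coker\alpha'&=[\delta'_k]_+,& \ker\alpha'&=\im\beta .
\end{aligned}
\end{equation}
\end{definition}

\begin{proposition}\label{prop:matched}
The cokernel of any element of $\PHom_\Lambda(\delta)$, or of
$\PHom_{\Lambda'}(\delta')$, belongs to a matched pair of weight $\delta$.
\end{proposition}
\begin{proof}
We use only \eqref{eq:symmetric} and Lemma~\ref{lem:exact}. Up to signs, which
affect no kernel or image, these are unchanged when $(\Lambda,a,b)$ is
interchanged with $(\Lambda',b^*,a^*)$. We may therefore assume that
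$h=\delta_k\ge0$.

\emph{Two presentations from one matrix.}
Let $U_\pm$ be sums of projectives $P_i$ with $i\ne k$, and put
$V=(\bigoplus_{b:k\to j}P_j)^h$. Primes denote the corresponding projective
$\Lambda'$-modules. A map between such modules is a matrix over $\Gamma$, so it
can be read over either algebra. Left multiplication by the arrows $b$ and
$b^*$ gives $\mathbf b\colon V\to P_k^h$ and
$\mathbf b^*\colon(P'_k)^h\to V'$. Given $g_1\colon U_-\to U_+$ and
$g_2\colon U_-\to V$, let $M$ and $M'$ be the cokernels of
\[
\varphi=\begin{pmatrix}g_1\\ \mathbf bg_2\end{pmatrix}
 \colon U_-\to U_+\oplus P_k^h,\qquad
\varphi'=\begin{pmatrix}g_1&0\\ g_2&\mathbf b^*\end{pmatrix}
 \colon U'_-\oplus(P'_k)^h\to U'_+\oplus V'.
\]
Since $P_j$ occurs $h[c_{kj}]_+$ times in $V$, the map $\varphi$ has weight
$\delta$ exactly when $\varphi'$ has weight $\delta'$.

A path from $k$ to another vertex of $Q$ begins with some $b$. Hence every
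element of $\PHom_\Lambda(\delta)$ has the form $\varphi$. A path from another
vertex of $Q'$ to $k$ ends with some $b^*$. Hence every element of
$\PHom_{\Lambda'}(\delta')$ has the form
$(\psi_1,\psi_2\mathbf b^*)\colon U_0'\oplus(P'_k)^h\to U'_+$. Take
$U_-=U_0\oplus V$, $g_1=(\psi_1,-\psi_2)$ and $g_2=(0,1)$. Eliminating the
identity block shows that $\varphi'$ has the same cokernel. It remains to prove
that $M$ and $M'$ are matched.

\emph{The restrictions to $\Gamma$.}
The map $\mathbf b\colon V\bar e\to P_k^h\bar e$ is onto. Since
$P'_k\bar e=\sum_aa^*\Gamma$, equation \eqref{eq:symmetric} and the second part
of Lemma~\ref{lem:exact} show that its kernel is $\mathbf b^*((P'_k)^h\bar e)$.
Thus $1\oplus\mathbf b$ identifies $M'\bar e$ with $M\bar e$.

\emph{The cokernels.}
The map $\alpha$ is onto for $P_i$ with $i\ne k$, and its cokernel for $P_k$
has basis $e_k$. The same holds over $\Lambda'$. So $\alpha'$ is onto for $M'$,
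while for $M$ the images $z_1,\dots,z_h\in M_k$ of the generators of $P_k^h$
give a basis of $\coker\alpha$.

\emph{The kernels.}
The kernel of $\alpha$ on $M$ is the image of $\alpha^{-1}((\im\varphi)_k)$,
computed in the target of $\varphi$. As $\alpha$ is onto for $U_-$, we have
$(\im\varphi)_k=\alpha((\im\varphi)_\ein)$. By \eqref{eq:projective},
\[ \ker\alpha=\im\gamma=\im\beta'\alpha'=\im\beta'. \]
For $1\le l\le h$, let $\xi_l\in V_\out$ have as its $b$-component the generator
of the summand of $V$ indexed by $(l,b)$. Then $\mathbf b^*$ sends the $l$th
generator of $(P'_k)^h$ to $\alpha'(\xi_l)$, so
\[ (\im\varphi')_k=\alpha'\Bigl((\im\varphi')_\out+\sum_l\kk\xi_l\Bigr). \]
The image of $\xi_l$ in $M_\out$ is $(z_lb)_b=\beta(z_l)$. Applying
\eqref{eq:projective} again, we obtain
\[ \ker\alpha'=\im\gamma'+\sum_l\kk\beta(z_l)
 =\beta\Bigl(\im\alpha+\sum_l\kk z_l\Bigr)=\im\beta. \qedhere \]
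\end{proof}

\subsection{The mutation rule}
Let $Z\subseteq M\bar e$ be a $\Gamma$-submodule, of codimension $v_i$ at each
$i\ne k$. The submodules of $M$ that restrict to $Z$ correspond to the subspaces
$Z_k$ in the interval
\begin{equation}\label{eq:interval}
 \alpha(Z_\ein)\subseteq Z_k\subseteq\beta^{-1}(Z_\out).
\end{equation}
The interval is nonempty because $\gamma'(Z_\ein)\subseteq Z_\out$. Let
$\lambda_+\ge\lambda_-$ be the codimensions of its two ends in $M_k$.

\begin{proposition}\label{prop:interval}
Let $(M,M')$ be a matched pair of weight $\delta$. For all $Z$ and $\theta$,
\begin{align}
 \lambda_+-\lambda_-&\ge\delta_k+\sum_{i\ne k}v_ic_{ik},\label{eq:width}\\
 f_M(\theta)-[\delta_k]_+[\theta_k]_+
 &=f_{M'}(\theta')-[\delta'_k]_+[\theta'_k]_+.\label{eq:pair}
\end{align}
\end{proposition}
\begin{proof}
Define $\lambda'_\pm$ from the same $Z$ and the module $M'$. We have
\[ \lambda_+=\dim\coker\alpha+\dim\frac{M_\ein}{Z_\ein+\ker\alpha},\qquad
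   \lambda'_-=\dim\frac{Z_\ein+\im\beta'}{Z_\ein}. \]
Adding these and using \eqref{eq:matched} gives the first identity below, and
the second follows by symmetry:
\begin{equation}\label{eq:ends}
 \lambda_++\lambda'_-=[\delta_k]_++\sum_{i\ne k}v_i[c_{ik}]_+,\qquad
 \lambda'_++\lambda_-=[\delta'_k]_++\sum_{i\ne k}v_i[-c_{ik}]_+.
\end{equation}
Subtracting them and using $\lambda'_+\ge\lambda'_-$ proves \eqref{eq:width}.

For \eqref{eq:pair} we may assume by symmetry that $\theta_k\ge0$. The first
identity in \eqref{eq:ends} gives
\[ \sum_{i\ne k}\theta_iv_i+\theta_k\lambda_+
 =[\delta_k]_+\theta_k+\Bigl(\sum_{i\ne k}\theta'_iv_i+\theta'_k\lambda'_-\Bigr). \]
As $Z$ varies, the maximum of the left side is $f_M(\theta)$ and the maximum of
the expression in parentheses is $f_{M'}(\theta')$.
\end{proof}

\begin{theorem}\label{thm:rule}
The tropical $F$-polynomials of general cokernels over $\Lambda$ and $\Lambda'$
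satisfy
\[ f_\delta(\theta)-[\delta_k]_+[\theta_k]_+
  =f'_{\delta'}(\theta')-[\delta'_k]_+[\theta'_k]_+. \]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:matched}, there is a matched pair with $f_M=f_\delta$.
Lemma~\ref{lem:minimal} gives $f_{M'}\ge f'_{\delta'}$, so \eqref{eq:pair} shows
that the left side is at least the right side. There is also a matched pair
with $f_{M'}=f'_{\delta'}$, and it gives the opposite inequality.
\end{proof}

\section{Ramified QPs and monodromy traces}\label{sec:monodromy}
From now on $(A,S)$ is a Jacobi-finite nondegenerate ramified QP. We fix a
weight $\delta$ and a generic valued presentation of that weight over $L$, with
cokernel $M$. We apply Section~\ref{sec:ordinary} to the split QP over
$\kk=\overline L$. Since a power of the arrow ideal vanishes in $P$, its
Jacobian algebra is $\Lambda=P\otimes_K\kk$.

\subsection{Summation over the sheets}
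In the split quiver there are $\dim_KA_{ij}/d_j$ arrows from $I_i$ to a given
sheet of $I_j$, and $\dim_KA_{ji}/d_j$ in the opposite direction. By
two-acyclicity,
\begin{equation}\label{eq:sums}
 \sum_{p\in I_i}[\pm c_{pq}]_+=[\pm b_{ij}]_+\quad(q\in I_j),\qquad
 \sum_{q\in I_j}[\pm c_{pq}]_+=\frac{d_j}{d_i}[\pm b_{ij}]_+\quad(p\in I_i).
\end{equation}
For $\theta\in\R^n$ and $p\in I_i$, put $\delta^\spl_p=\delta_i$ and
$\theta^\spl_p=\theta_i/d_i$, and define
\[ f^P_\delta(\theta)=f_{\delta^\spl}(\theta^\spl). \]
We have $\PHom_P(\delta)\otimes_K\kk=\PHom_\Lambda(\delta^\spl)$. The closed sets
$X_{\mathbf v}$ are defined over $\overline K$, and our presentation has
algebraically independent coordinates over that field. It is therefore general,
and
\begin{equation}\label{eq:general}
 f_{\overline M}(\theta^\spl)=f^P_\delta(\theta).
\end{equation}

\begin{proposition}\label{prop:folded}
The mutation of $(A,S)$ at $k$ is Jacobi-finite and has matrix $\mu_kB$. If $P'$
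is its Jacobian algebra and $\delta',\theta'$ are given by \eqref{eq:rules}, then
\[ f^P_\delta(\theta)-[\delta_k]_+[\theta_k]_+
  =f^{P'}_{\delta'}(\theta')-[\delta'_k]_+[\theta'_k]_+. \]
\end{proposition}
\begin{proof}
Premutate the split QP at the sheets of $I_k$, one after another. These sheets
are pairwise nonadjacent and lie on no two-cycle. Hence premutation at one of
them creates no loop, and it changes neither the arrows nor the coordinates of
$\delta^\spl$ and $\theta^\spl$ at the others. Section~\ref{sec:ordinary}
applies at each step, and the last Jacobian algebra is $P'\otimes_K\kk$.

For $p,q\notin I_k$, the entry $c_{pq}$ increases in total by
$\sum_{r\in I_k}([c_{pr}]_+[c_{rq}]_+-[-c_{pr}]_+[-c_{rq}]_+)$, and the other
entries change sign. Summing over $p\in I_i$ with \eqref{eq:sums} gives
$\mu_kB$. Likewise, the first sum in \eqref{eq:sums} shows that $\delta^\spl$
becomes $(\delta')^\spl$, and the second that $\theta^\spl$ becomes
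$(\theta')^\spl$. Now add the $d_k$ identities supplied by
Theorem~\ref{thm:rule}. Their correction terms are
$[\delta_k]_+[\theta_k]_+/d_k$ and $[\delta'_k]_+[\theta'_k]_+/d_k$.
\end{proof}

\subsection{Leading terms}
Call $\theta\in\R^n$ \emph{irrational} if its coordinates are linearly
independent over $\Q$. A nonzero Laurent polynomial in $y$ then has a unique
term $cy^{\mathbf v}$ with $\theta\cdot\mathbf v$ maximal. We call
$\theta\cdot\mathbf v$ its \emph{degree} and $c$ its \emph{leading coefficient}
at $\theta$, and say that it is \emph{monic} if $c=1$. Leading terms multiply,
so these notions extend to nonzero rational functions.

\begin{lemma}\label{lem:leading}
At every irrational $\theta$, the polynomial $F_M$ is monic of degree
$f^P_\delta(\theta)$.
\end{lemma}
\begin{proof}
Suppose that $Z_1,Z_2\subseteq\overline M$ both maximize
$\theta^\spl\cdot\dv(\overline M/Z)$. Since
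$\dv Z_1+\dv Z_2=\dv(Z_1\cap Z_2)+\dv(Z_1+Z_2)$, so does $Z_1\cap Z_2$. By
irrationality, all maximizers have the same total dimension. Hence $Z_1=Z_2$.

The unique maximizer is stable under $\sigma$, so it has one codimension $v_i$ at
all sheets of $I_i$. It is then the only geometric point of
$\Gr^{\mathbf v}(M)$, and $y^{\mathbf v}$ has coefficient one in $F_M$. By
\eqref{eq:general}, $\theta\cdot\mathbf v=f^P_\delta(\theta)$, and no exponent of
$F_M$ gives a larger value.
\end{proof}

\subsection{Divisibility}
We use the basic properties of $\chi_\sigma$. It is additive, multiplicative, and
equal to one on affine spaces. If $X_{\overline L}$ is partitioned into finitely
many locally closed pieces permuted by $\sigma$, only the fixed pieces contribute
to $\chi_\sigma(X)$. Indeed, the other pieces contribute direct summands to the
alternating sum of cohomology groups, and $\sigma$ moves each of them.

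For example, $\Res_{L_k/L}\Gr(j,N)$ becomes $\Gr(j,N)^{d_k}$ over $\overline L$.
The products of Schubert cells fixed by $\sigma$ are those with equal factors,
and they are affine spaces over $L$. Therefore
\begin{equation}\label{eq:binomial}
 \chi_\sigma\bigl(\Res_{L_k/L}\Gr(j,N)\bigr)=\binom Nj .
\end{equation}

\begin{lemma}\label{lem:divisible}
Fix $k$ and $(v_i)_{i\ne k}$, and put $\kappa=\delta_k+\sum_{i\ne k}v_ib_{ik}$.
The coefficient of $\prod_{i\ne k}y_i^{v_i}$ in $F_M$ is divisible by
$(1+y_k)^{[\kappa]_+}$ in $\Z[y_k]$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the $L$-variety of $(1-e_k)P(1-e_k)$-submodules of $M(1-e_k)$
with quotient ranks $(v_i)_{i\ne k}$. Restriction maps $\Gr^{\mathbf v}(M)$ to
$\mathcal Z$ for each value of $v_k$. A geometric point $Z$ of $\mathcal Z$ is
extended to a submodule of $\overline M$ by choosing, independently for each
$r\in I_k$, a subspace in the interval \eqref{eq:interval} at $r$. Let
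$\lambda^r_\pm$ be the codimensions of the ends of that interval. Extend $Z$ in
any way to the sheets of $I_k\setminus\{r\}$. Then
Proposition~\ref{prop:matched}, \eqref{eq:width} and \eqref{eq:sums} give
\[ \lambda^r_+-\lambda^r_-\ge\kappa . \]

Stratify $\mathcal Z_{\overline L}$ by the tuple $(\lambda^r_\pm)_{r\in I_k}$.
The generator $\sigma$ rotates this tuple. So only the strata on which
$\lambda^r_\pm=\lambda_\pm$ is independent of $r$ contribute to the traces.
Such a stratum $Y$, with its reduced structure, is defined over $L$. The
quotients $\beta^{-1}(Z_\out)/\alpha(Z_\ein)$ at the $d_k$ sheets descend to a
vector bundle of rank $N=\lambda_+-\lambda_-$ on $Y\otimes_LL_k$. It is free
over each generic point of $Y$, so after subdividing $Y$ over $L$ we may assume
that it is trivial. Up to nilpotents, the part of $\Gr^{\mathbf v}(M)$ above $Y$
is then $Y\times\Res_{L_k/L}\Gr(\lambda_+-v_k,N)$. By \eqref{eq:binomial}, summing
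over $v_k$ gives the contribution
\[ \chi_\sigma(Y)\,y_k^{\lambda_-}(1+y_k)^{N},\qquad N\ge[\kappa]_+ . \qedhere \]
\end{proof}

\begin{example}
For $d=(1,4)$, $B=\left(\begin{smallmatrix}0&1\\-4&0\end{smallmatrix}\right)$ and
$\delta=(2,-1)$, the polynomial computed in \cite{Fei} is
$(1+y_1)^2+y_1^2y_2$. At $k=1$ we have $\kappa=2-4v_2$, and the coefficient of
$y_2^0$ is $(1+y_1)^2$. At $k=2$ we have $\kappa=v_1-1$, and the coefficient of
$y_1^2$ is $1+y_2$.
\end{example}

\section{From Newton polytopes to cluster bases}\label{sec:bases}
No further representation theory is needed. Lemma~\ref{lem:divisible} places
the characters in the upper cluster algebra, and Proposition~\ref{prop:folded}
carries Lemma~\ref{lem:leading} to every seed.

\subsection{The characters at an arbitrary seed}
If $\rank\tB=n$, then every seed has full rank, and $\mathcal U(\tB)$ is the
intersection of the Laurent rings of the initial seed and its $n$ neighbours
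\cite[Corollary 1.7, Proposition 1.8 and Lemma 3.2]{BFZ}.

\begin{proof}[Proof of Theorem B]
\emph{Laurentness.}
Fix $k$, and group the terms of $\G_{\td}$ according to $(v_i)_{i\ne k}$. The
monomial $\hy_k$ does not involve $x_k$. So each group is a Laurent polynomial
in the other variables multiplied by
\[ x_k^{-\kappa}
  =(x'_k)^{\kappa}\,x^{-\kappa[\widetilde b_k]_+}(1+\hy_k)^{-\kappa}, \]
with $\kappa$ as in Lemma~\ref{lem:divisible}. That lemma cancels the
denominator when $\kappa>0$. Hence $\G_{\td}$ is Laurent in every adjacent seed,
and it belongs to $\mathcal U(\tB)$.

\emph{Change of seed.}
Consider any two seeds $s,s'$ related by mutation at $k$. We omit the subscript
$s$ from the data at the first and use primes for the second. By
\cite[Proposition 3.9]{FZ},
\begin{equation}\label{eq:y}
 \hy'_k=\hy_k^{-1},\qquad
 \hy'_i=\hy_i\,\hy_k^{[-b_{ik}]_+}(1+\hy_k)^{b_{ik}}\quad(i\ne k).
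\end{equation}
We also have
\[ x^{-\td}(1+\hy_k)^{[\delta_k]_+}=(x')^{-\td'}(1+\hy'_k)^{[\delta'_k]_+}. \]
For $\delta_k\ge0$ this follows by substituting
$x'_k=x_k^{-1}x^{[\widetilde b_k]_+}(1+\hy_k)$, and the other case is symmetric.
By induction, there is at every seed a unique $F_s\in\Q(y_1,\dots,y_n)$ for
which the character equals $x_s^{-\td_s}F_s(\hy_s)$, and
\begin{equation}\label{eq:F}
 \frac{F_s(\hy)}{(1+\hy_k)^{[\delta_k]_+}}
 =\frac{F_{s'}(\hy')}{(1+\hy'_k)^{[\delta'_k]_+}} .
\end{equation}

\emph{Leading terms.}
Let $P_s$ be the Jacobian algebra obtained by mutating $(A,S)$ along the path to
$s$. We claim that $F_s$ is monic of degree $f^{P_s}_{\delta_s}(\theta)$ at every
irrational $\theta$. At the initial seed this is Lemma~\ref{lem:leading}.
Suppose that it holds at $s$.

The map $\theta\mapsto\theta'$ is a piecewise unimodular bijection, so it permutes
the irrational vectors. By \eqref{eq:y}, $\hy'_i$ is monic of degree $\theta'_i$
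at $\theta$ as a function of $\hy$. Distinct monomials in $\hy'$ are thus monic
of distinct degrees. It follows that a rational function has the same degree and
leading coefficient in the variables $\hy'$ at $\theta'$ as in the variables $\hy$
at $\theta$. Equation \eqref{eq:F} now shows that $F_{s'}$ is monic at $\theta'$,
of degree
\[ f^{P_s}_{\delta}(\theta)-[\delta_k]_+[\theta_k]_++[\delta'_k]_+[\theta'_k]_+ . \]
This equals $f^{P_{s'}}_{\delta'}(\theta')$ by Proposition~\ref{prop:folded},
which proves the claim.

\emph{The constant term.}
By the first step, $F_s(\hy_s)$ is a Laurent polynomial in $x_s$ with integer
coefficients. Grade the Laurent ring by $\Z^m/\Z^n\tB_s$. Being a ratio of two
elements of degree zero, $F_s(\hy_s)$ is itself of degree zero, and so
$F_s\in\Z[y_1^{\pm1},\dots,y_n^{\pm1}]$. If every $\theta_i$ is negative, then
$f^{P_s}_{\delta_s}(\theta)=0$. The leading term of $F_s$ is therefore $1$ at
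every irrational $\theta$ in the negative orthant. Since these $\theta$ are dense
in that orthant, all exponents of $F_s$ are nonnegative.
\end{proof}

\subsection{The middle cluster algebra}\label{ss:basis}
Assume the seed reachability condition. Write $u_1,\dots,u_n$ for the principal
coefficients and put $R_\prin=\Z[u_1^{\pm1},\dots,u_n^{\pm1}]$. Given $\tB$, let
$\rho$ be the homomorphism of initial Laurent rings that fixes $x_1,\dots,x_n$
and sends $u_i$ to $\prod_{j>n}x_j^{-b_{ij}}$. We quote four results on cluster
algebras.

\begin{enumerate}[label=\textup{(\alph*)}]
\item \cite[Theorem 3.7 and Corollary 6.3]{FZ}. The map $\rho$ sends each
principal cluster variable to the corresponding cluster variable for $\tB$,
multiplied by a frozen Laurent monomial. In full rank, the mutable part of the
degree of a cluster variable is its principal $g$-vector. In particular, seed
reachability gives injective-reachability in the sense of \cite{Qin}.

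\item \cite[Theorem 1.2.1(1)]{Qin}. Let $\tB$ be injective-reachable and of full
rank. For each $\td\in\Z^m$, choose an element of $\mathcal U(\tB)$ that has the
form stated in Theorem~B at every seed. These elements form a $\Z$-basis of
$\mathcal U(\tB)$ containing all cluster monomials.

\item \cite[Theorem 0.3 and Proposition 0.7]{GHKK}. If the $g$-vectors of the
cluster monomials lie in no half-space, then the theta functions
$\vartheta_g$, $g\in\Z^n$, with principal coefficients and frozen degree zero
are Laurent polynomials and form an $R_\prin$-basis of $\mathcal U^\prin$.

\item \cite[Theorem 3.10]{CMMM}. Theta functions that are Laurent polynomials
remain linearly independent after specialization of coefficients: the
$\rho(\vartheta_g)$ are linearly independent over $R_{\mathrm f}$.
\end{enumerate}

The hypothesis of (c) holds because all $\pm\mathbf e_i$ are $g$-vectors. The
result is stated in \cite{GHKK} over a field. It holds over $\Z$ because each
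theta function has integer coefficients and leading coefficient one, so leading
terms can be subtracted in turn. By definition,
\[ \Mid(\tB)=\sum_{g\in\Z^n}R_{\mathrm f}\,\rho(\vartheta_g). \]
By (c), this is the $R_{\mathrm f}$-span of the ring $\rho(\mathcal U^\prin)$.

\begin{proof}[Proof of Theorem A]
\emph{Full rank.}
If $\rank\tB=n$, then Theorem~B and (b) show that the $\G_{\td}$ form a $\Z$-basis
of $\mathcal U(\tB)$ containing all cluster monomials. Changing the frozen part
of $\td$ multiplies $\G_{\td}$ by the corresponding frozen monomial. In
particular, the $\G^\prin_{(\delta,0)}$ form an $R_\prin$-basis of
$\mathcal U^\prin$.

\emph{Arbitrary coefficients.}
By (c) and (d), $\rho$ induces an isomorphism
\[ R_{\mathrm f}\otimes_{R_\prin}\mathcal U^\prin\xrightarrow{\ \sim\ }\Mid(\tB). \]
It sends $1\otimes\G^\prin_{(\delta,0)}$ to $\G_{(\delta,0)}$, since $F_\delta$
does not depend on the coefficients. This gives the two bases in (i). By (a),
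each cluster monomial is a frozen monomial times the image of a principal
cluster monomial, so it is one of the $\G_{\td}$.

\emph{The inclusions.}
The algebra $\Mid(\tB)$ contains the cluster variables, hence $\mathcal A(\tB)$.
Let $z\in\mathcal U^\prin$ and let $s$ be a seed. The product of $z$ with a
suitable monomial in the cluster at $s$ is a polynomial over $R_\prin$ in that
cluster. Applying $\rho$ and using (a) shows that $\rho(z)$ is Laurent at $s$.
This proves (ii).

If $\rank\tB=n$, the characters span both $\Mid(\tB)$ and $\mathcal U(\tB)$.
If $\mathcal A(\tB)=\mathcal U(\tB)$, the inclusions in (ii) are equalities.
This proves (iii).
\end{proof}

\section{A further question}
When $\rank\tB<n$, linear independence of the characters is obtained from that
of the specialized theta functions, both here and in \cite{Fei}. Can it be read
off from the functions $f^P_\delta$? One would need to show that the faces of the
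Newton polytope collapsed by $\rho$ do not cancel, and that an extremal exponent
of the specialized character still determines $\delta$.

\end{document}
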